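\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=27mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{Proximity for Integer Programming using one simplex path}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Take a feasible integer program with bounded variables and $m$ equations whose coefficients have absolute value at most $\Delta$. Eisenbrand and Weismantel deduced from the Steinitz lemma that every optimal vertex of the linear relaxation lies within $\ell_1$-distance $m(2m\Delta+1)^m$ of an integer optimum. We give a shorter, direct proof, which also improves the bound to $(2m\Delta+1)^m-1$.

After passing to $0/1$-variables, we walk along the edges of the relaxation from the fractional optimum to the integer one and record the order in which the variables reach their final values. Only two facts about polytopes are needed: a non-optimal vertex has an improving edge, and a point on a vertex or an edge has few fractional coordinates. The same walk yields the Eisenbrand--Weismantel algorithm for programs without upper bounds.
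\end{abstract}

\section{Introduction}

A common way to solve an \emph{integer program}
\begin{equation}\label{eq:ip}
\max\{c^Tx : Ax=b,\ 0\le x\le u,\ x\in\Z^n\}
\end{equation}
is to compute an optimal vertex $x^*$ of its linear relaxation and to search near that point. A \emph{proximity bound} says how far the search has to go to meet an integer optimum $z^*$. Throughout, $A\in\Z^{m\times n}$, $b\in\Z^m$, $c\in\Z^n$ and $u\in\Z_{\ge0}^n$. The columns of $A$ are $a_1,\dots,a_n$, and $\Delta$ is a positive integer with $\|a_j\|_\infty\le\Delta$ for all $j$.

The classical bound of Cook, Gerards, Schrijver and Tardos~\cite{CGST} grows with $n$. Eisenbrand and Weismantel~\cite{EW} removed this dependence. They proved that, if \eqref{eq:ip} is feasible, then some integer optimum satisfies
\begin{equation}\label{eq:ew}
\|z^*-x^*\|_1\le m\,(2m\Delta+1)^m .
\end{equation}

Their proof has three stages. The first is the Steinitz lemma~\cite{St}: vectors in $\R^m$ of norm at most one and with sum zero have an ordering whose partial sums have norm at most $m$. Its proof, due to Grinberg and Sevast'yanov~\cite{GS}, builds a sequence of auxiliary linear systems, each with an additional equation prescribing the sum of the variables. The second stage fits $z^*-x^*$ into this lemma. For this, $x^*$ is rounded towards $z^*$, and the resulting error in the equations is split into $m$ artificial integer vectors. The third stage finds a partial sum that occurs $m+1$ times, so that one of the zero-sum pieces avoids the artificial vectors and can be used in an exchange argument. We know of no simpler earlier proof of~\eqref{eq:ew}. The recent self-contained treatment of Chen, Mao and Zhang~\cite[Section~3.3]{CMZ} also goes through the construction of Grinberg and Sevast'yanov.

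\subsection{Contributions of this paper}

Our observation is that, for $0/1$-variables, a suitable ordering can be read off a simplex path from $x^*$ to $z^*$ in the linear relaxation itself.

\begin{enumerate}[a)]
\item We prove \eqref{eq:ew} in the stronger form
\[
\|z^*-x^*\|_1\le(2m\Delta+1)^m-1 .
\]
The complete argument consists of Lemma~\ref{lem:walk} and the proof of Theorem~\ref{thm:prox}. The path replaces the auxiliary systems of the first stage. It may start at a fractional vertex, so the second stage is not needed. With no artificial vectors to avoid, the partial sums of the third stage are simply distinct, and this saves the factor $m$.

\item The same lemma gives the other principal result of~\cite{EW}, an algorithm for programs without upper bounds with running time $n\cdot O(m\Delta)^{2m}\cdot(\|b\|_1+1)^2$; see Section~\ref{sec:alg}.
\end{enumerate}

\noindent
Our aim is simplicity, and sharper results are available by other methods. For programs without upper bounds, see Lee et al.~\cite{LPSX} for a better dependence on $m$, Kuhlmann and Xu~\cite{KX} for sharp bounds when $m\le2$, and Jansen and Rohwedder~\cite{JR} for faster algorithms. For large $m$ one can also improve~\eqref{eq:ew} by inserting the Euclidean Steinitz bound $O(\sqrt m)$ of the preprint~\cite{OAI} into the proof in~\cite{EW}. None of these results is used here.

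\subsection{The simplex path}

We recall two textbook facts; see, e.g.,~\cite{Sch,Zie}. A coordinate is \emph{fractional} if it is not an integer.

\begin{enumerate}[(P1)]
\item \emph{If a vertex of a polytope does not minimize a linear function, then some adjacent vertex has a smaller value.} This is the step of the simplex method. It holds because the edges at a vertex generate the cone of feasible directions there.

\item \emph{A point $x$ on a $d$-dimensional face of $P=\{x\in[0,1]^n: Ax=0\}$ has at most $m+d$ fractional coordinates.} Indeed, suppose that it has $f$ of them. The solutions of $Ag=0$ supported on these coordinates form a space of dimension at least $f-m$. For each such $g$ and small $\varepsilon>0$, both points $x\pm\varepsilon g$ lie in $P$, and hence in the face. Thus $d\ge f-m$.
\end{enumerate}

\begin{lemma}\label{lem:walk}
Let $A$ be any $m\times n$ matrix, and let $x^*$ be a vertex of $P=\{x\in[0,1]^n:Ax=0\}$ with $t$ nonzero coordinates. Then there are distinct $0/1$-vectors
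\[
\lceil x^*\rceil=y^0\ge y^1\ge\dots\ge y^t=0,
\]
each of which differs from some point of $P$ in at most $m$ coordinates.
\end{lemma}

\begin{proof}
Walk from $x^*$ to $0$ along edges of $P$ in such a way that zero coordinates stay zero. This is possible: at a vertex $v\neq0$, the face $\{x\in P: x_i=0\text{ whenever }v_i=0\}$ contains $0$, so by (P1) an edge of this face leads from $v$ to a vertex with smaller coordinate sum.

Number the nonzero coordinates of $x^*$ as $1,\dots,t$ in the order in which they vanish, breaking ties arbitrarily. Let $y^k$ be the indicator vector of $\{k+1,\dots,t\}$. By (P2), $y^0$ differs from $x^*$ in at most $m$ coordinates.

For $k\ge1$, let coordinate $k$ vanish in the step from $v$ to $w$. Then $w$, like $y^k$, is zero outside $\{k+1,\dots,t\}$, while $v_k,\dots,v_t$ are positive. So every $i\in\{k,\dots,t\}$ with $w_i<1$ is a fractional coordinate of the midpoint of the edge $vw$. By (P2) there are at most $m+1$ such indices, and $k$ is one of them. Hence $y^k$ differs from $w$ in at most $m$ coordinates.
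\end{proof}

When $x^*$ is the all-ones vector, Lemma~\ref{lem:walk} gives the Steinitz lemma with constant $m$. It can thus be viewed as a version of that lemma with a fractional starting point.

Several of our ingredients come from earlier work. Certifying that a subset has a small sum by a nearby fractional solution is the idea of Grinberg and Sevast'yanov~\cite{GS}. Counting partial sums in a box and turning a repetition into an exchange is the idea of Eisenbrand and Weismantel~\cite{EW}. Unit copies of the variables are standard and appear, for instance, in~\cite{CMZ}. Our choice of $z^*$ below is akin to choosing an optimum with minimal nonbasic part, as in Gomory~\cite{Go} and~\cite[Section~2]{KX}. Finally, Celaya et al.~\cite{CKPW} bound proximity by walking through the faces of a polytope between $x^*$ and $z^*$, and they interpret the proof of Cook et al.\ as a walk along edges. They add up the lengths of the steps, whereas we use only the order in which the coordinates vanish.

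\section{Proximity in the $\ell_1$-norm}

We can now prove the main result.

\begin{theorem}\label{thm:prox}
Suppose that \eqref{eq:ip} is feasible. For every optimal vertex $x^*$ of its linear relaxation, some optimal solution $z^*$ of \eqref{eq:ip} satisfies
\[
\|z^*-x^*\|_1\le(2m\Delta+1)^m-1 .
\]
\end{theorem}

\begin{proof}
We may assume that all upper bounds equal one. To see this, write each $x_j$ as a sum of $u_j$ variables in $[0,1]$, each with column $a_j$ and objective coefficient $c_j$. Summing the copies maps the new relaxation onto the old one, and its integer points onto the old integer points. This map preserves the objective and does not increase $\ell_1$-distances. The preimage of $x^*$ is a nonempty face, and we replace $x^*$ by any vertex of that face.

Choose an integer optimum $z^*$ that agrees with $x^*$ in as many coordinates as possible. Substitute $1-x_i$ for $x_i$ wherever $z_i^*=1$. This preserves $\Delta$, distances and agreements, so we may assume that $z^*=0$ and hence $b=0$. The feasible region of the relaxation is now the polytope $P$ of Lemma~\ref{lem:walk}. Take $y^0,\dots,y^t$ from that lemma, and note that $\|z^*-x^*\|_1\le t$. Each $y^k$ is within $\ell_1$-distance $m$ of a point $w\in P$, and so
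\begin{equation}\label{eq:box}
\|Ay^k\|_\infty=\|A(y^k-w)\|_\infty\le m\Delta .
\end{equation}
It remains to show that the integer vectors $Ay^0,\dots,Ay^t$ are distinct, since then $t+1\le(2m\Delta+1)^m$.

Suppose that $Ay^k=Ay^l$ with $k<l$. Then $z=y^k-y^l$ is a nonzero integer point of $P$ that vanishes wherever $x^*$ does. Thus $x^*-\varepsilon z\in P$ for all small $\varepsilon>0$. Since $x^*$ is optimal, we get $c^Tz\ge0=c^Tz^*$, so $z$ is an integer optimum too. Since $x^*$ is a vertex, we get $x^*+\varepsilon z\notin P$ for all small $\varepsilon>0$, so $x_i^*=z_i=1$ for some $i$. Therefore $z$ agrees with $x^*$ wherever $z^*=0$ does, and in coordinate $i$ as well. This contradicts the choice of $z^*$.
\end{proof}

\begin{remark}
\begin{enumerate}[a)]
\item The theorem also holds if some $u_j$ are infinite. Replace them by an integer that exceeds all coordinates of $x^*$ and of one integer optimum.

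\item Suppose that $A$ has rank $m$, and let $B$ be an $m\times m$ submatrix maximizing $\delta=|\det B|$. Changing the norm in the proof of~\eqref{eq:ew} is known to give the bound $m(2m+1)^m\delta$; see~\cite{LPSX}. Here the same change gives $(2m+1)^m\delta-1$. Indeed, $\|B^{-1}a_j\|_\infty\le1$ by Cramer's rule, so \eqref{eq:box} becomes $Ay^k\in B[-m,m]^m$. This set contains at most $(2m+1)^m$ points from each of the $\delta$ cosets of $B\Z^m$ in $\Z^m$.
\end{enumerate}
\end{remark}

\subsection{Integrality gaps}

Theorem~\ref{thm:prox} and H\"older's inequality give
\[
c^T(x^*-z^*)\le\|c\|_\infty\bigl((2m\Delta+1)^m-1\bigr).
\]
For $m=1$ the right-hand side is $2\Delta\|c\|_\infty$. This is the knapsack bound of Aliev, Henk and Oertel~\cite{AHO} in the form quoted in~\cite{EW}, where recovering it takes an additional one-dimensional argument.

\section{Algorithmic implications}\label{sec:alg}

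The algorithms for bounded variables in~\cite[Section~4]{EW} start from the proximity bound, and Theorem~\ref{thm:prox} can be used there as it stands. The dynamic program in~\cite[Section~2]{EW} for
\begin{equation}\label{eq:std}
\max\{c^Tx: Ax=b,\ x\in\Z^n_{\ge0}\}
\end{equation}
invokes the Steinitz lemma separately. We now derive this algorithm from Lemma~\ref{lem:walk}.

Let $R$ be the set of vectors obtained by rounding the coordinates of $\lambda b$ towards zero, for $0\le\lambda\le1$. All of them arise from $\lambda=0$ and the values $\lambda=j/|b_i|$ with integers $1\le j\le|b_i|$. Let $S$ be the set of integer points within $\ell_\infty$-distance $m\Delta$ of $R$. Then
\[
|S|\le(\|b\|_1+1)(2m\Delta+1)^m .
\]
Rounding preserves integer upper and lower bounds, so $S$ contains every integer point within $\ell_\infty$-distance $m\Delta$ of the segment from $0$ to $b$. Form a digraph on $S$ with an arc of weight $c_j$ from $p$ to $p+a_j$ whenever both points lie in $S$. Loops and parallel arcs are allowed. Counting how often each column is used turns a walk from $0$ to $b$ into a solution of~\eqref{eq:std} whose value is the weight of the walk.

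Every solution $z$ arises in this way. To see this, let the list $q_1,\dots,q_s$ contain each column $a_j$ exactly $z_j$ times. Apply Lemma~\ref{lem:walk} to the matrix $(q_1,\dots,q_s,-b)$ and the all-ones vertex, and put
\[
p_k=\sum_{i=1}^s y_i^k\,q_i\qquad(k=0,\dots,s+1).
\]
The sequence $p_{s+1},\dots,p_0$ runs from $0$ to $b$. It adds each $q_i$ once and has one further, stationary step, which we discard. If $w$ is the point that the lemma provides for $y^k$, then $\sum_{i\le s}w_iq_i=w_{s+1}b$, and therefore
\[
\|p_k-w_{s+1}b\|_\infty=\Bigl\|\sum_{i=1}^s(y_i^k-w_i)\,q_i\Bigr\|_\infty\le m\Delta .
\]
So all $p_k$ lie in $S$, as required.

It follows that \eqref{eq:std} is feasible exactly if $b$ is reachable from $0$. In that case, delete the nodes that lie on no walk from $0$ to $b$, and run the Bellman--Ford algorithm. In $O(n|S|^2)$ steps it finds either a cycle of positive weight, which shows that \eqref{eq:std} is unbounded, or a walk from $0$ to $b$ of maximum weight, which gives an optimum. This proves the following.

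\begin{theorem}[Eisenbrand and Weismantel~\cite{EW}]
Solving \eqref{eq:std} takes at most $n\cdot O(m\Delta)^{2m}\cdot(\|b\|_1+1)^2$ arithmetic operations.
\end{theorem}

\begin{thebibliography}{99}

\bibitem{AHO} I.~Aliev, M.~Henk and T.~Oertel.
Integrality gaps of integer knapsack problems.
In \emph{Integer Programming and Combinatorial Optimization (IPCO)}, 2017.

\bibitem{CKPW} M.~Celaya, S.~Kuhlmann, J.~Paat and R.~Weismantel.
Proximity and flatness bounds for linear integer optimization.
arXiv:2211.14941, 2022.

\bibitem{CMZ} L.~Chen, Y.~Mao and G.~Zhang.
Bounded integer programming in almost $N^{2d}$ time.
arXiv:2610.25955, 2026.

\bibitem{CGST} W.~Cook, A.~M.~H. Gerards, A.~Schrijver and \'E.~Tardos.
Sensitivity theorems in integer linear programming.
\emph{Math. Programming}, 34:251--264, 1986.

\bibitem{EW} F.~Eisenbrand and R.~Weismantel.
Proximity results and faster algorithms for integer programming using the Steinitz lemma.
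\emph{ACM Trans. Algorithms}, 16(1), 2020. arXiv:1707.00481.

\bibitem{Go} R.~E. Gomory.
Some polyhedra related to combinatorial problems.
\emph{Linear Algebra Appl.}, 2:451--558, 1969.

\bibitem{GS} V.~S. Grinberg and S.~V. Sevast'yanov.
Value of the Steinitz constant.
\emph{Funct. Anal. Appl.}, 14:125--126, 1980.

\bibitem{JR} K.~Jansen and L.~Rohwedder.
On integer programming, discrepancy, and convolution.
arXiv:1803.04744, 2018.

\bibitem{KX} S.~Kuhlmann and L.~Xu.
Sharp proximity bounds for integer programs with few rows.
arXiv:2611.14052, 2026.

\bibitem{LPSX} J.~Lee, J.~Paat, I.~Stallknecht and L.~Xu.
Improving proximity bounds using sparsity.
arXiv:2001.04659, 2020.

\bibitem{OAI} OpenAI.
The Euclidean Steinitz--Bergstr\"om theorem.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Sch} A.~Schrijver.
\emph{Theory of Linear and Integer Programming}. Wiley, 1986.

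\bibitem{St} E.~Steinitz.
Bedingt konvergente Reihen und konvexe Systeme.
\emph{J. Reine Angew. Math.}, 143:128--176, 1913.

\bibitem{Zie} G.~M. Ziegler.
\emph{Lectures on Polytopes}. Springer, 1995.

\end{thebibliography}

\end{document}
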